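\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\title[A short proof of unique ergodicity]{A short proof of unique ergodicity for foliations in $\P^2$ with an invariant curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh and Sibony proved that if a foliation of the projective plane with hyperbolic singularities has an invariant algebraic curve, then every directed positive $\ddc$-closed current is a combination of currents of integration on invariant curves. We give an elementary proof of this theorem and of the resulting equidistribution of leaves. The theory of densities and the Poisson kernel estimates of the original proof are replaced by two applications of Stokes' formula to explicit test functions.
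\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020:} 37F75, 32U40.

\section{Introduction}

A polynomial vector field in $\C^2$ defines a holomorphic foliation $\Fc$ of $\P^2$ with finitely many singular points. For a typical field of given degree $d\geq 2$, the line at infinity $L_\infty$ is the only invariant algebraic curve, the other leaves are dense, and the singular points are {\it hyperbolic}, see \cite{IY}. The last property means that the two eigenvalues $\lambda_1,\lambda_2$ of a local generating field are non-zero and have a non-real ratio. By Poincar\'e's theorem, $\Fc$ is then generated in suitable local coordinates by
\begin{equation}\label{e:F}
F=\lambda_1z_1\frac{\partial}{\partial z_1}+\lambda_2z_2\frac{\partial}{\partial z_2}.
\end{equation}
The two axes are the only irreducible germs of invariant curves at this point. They are called its {\it separatrices}.

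Put $\ddc=\frac{i}{\pi}\partial\overline\partial$. By a {\it harmonic current} of $\Fc$ we mean a positive $\ddc$-closed $(1,1)$-current $T$ which is directed by $\Fc$, that is, $T\wedge\Omega=0$ for the local holomorphic $1$-forms $\Omega$ defining $\Fc$. These currents play the role of invariant measures, see \cite{BS,FS1}, and they arise from averages on leaves. Given a leaf $L$ and a universal covering map $\phi:\D\to L$ from the unit disc, define for $0<r<1$
$$A(r):=\int_\D\log^+\frac{r}{|\zeta|}\,\phi^*\omega
\qquad\text{and}\qquad
\tau_r:=\frac1{A(r)}\,\phi_*\Big[\log^+\frac r{|\zeta|}\Big].$$
Here $\omega$ is the Fubini--Study form, normalized so that lines have area $1$. The {\it Nevanlinna current} $\tau_r$ is positive, directed and of mass $1$.

Our purpose is to give a short proof of the following theorem of Dinh and Sibony \cite{DS}.

\begin{theorem}\label{t:line}
Let $\Fc$ be a holomorphic foliation of $\P^2$ whose singular points are hyperbolic and whose only invariant algebraic curve is $L_\infty$. Then $[L_\infty]$ is the only harmonic current of mass $1$. Moreover, for every leaf $L$ and every universal covering map $\phi:\D\to L$, the currents $\tau_r$ converge to $[L_\infty]$ as $r\to1$.
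\end{theorem}

The uniqueness is a special case of the following dichotomy, also from \cite{DS}.

\begin{theorem}\label{t:plane}
Let $\Fc$ be a holomorphic foliation of $\P^2$ whose singular points are hyperbolic.
\begin{enumerate}
\item If $\Fc$ has no invariant algebraic curve, then it has exactly one harmonic current of mass $1$, and this current is not closed.
\item If $\Fc$ has an invariant algebraic curve, then it has only finitely many irreducible ones, and every harmonic current is a non-negative combination of the currents of integration on them. In particular, every harmonic current is closed.
\end{enumerate}
\end{theorem}

Assertion (1) predates \cite{DS}. The uniqueness is the main theorem of Forn\ae ss--Sibony \cite{FS2}, and the absence of closed currents is due to Camacho--Lins Neto--Sad and Brunella \cite{CLS,Br2}. We quote (1), as Dinh and Sibony do, and never use it. What is proved in \cite{DS}, and again here, is assertion (2) together with Theorem \ref{t:line}.

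The main point is that a harmonic current $T$ has intersection number zero with an invariant curve $V$, provided that it has no mass on $V$ or on the separatrices. The proof in \cite{DS} has two parts. A theory of tangent currents expresses the intersection number as the mass of a measure on $V$. This measure is then shown to vanish: near a singular point, $T$ is disintegrated into positive harmonic functions on a sector, and their Poisson integrals are estimated along a well-chosen sequence of scales. The Poisson representation comes from \cite{FS2}. It is also the basis of the local analysis by Nguy\^en \cite{N1} and by Dinh--Nguy\^en--Sibony \cite{DNS2}.

We use neither part. Let $\psi$ be a potential with logarithmic poles along $V$. The intersection number is, up to a constant factor, the integral of $T\wedge\ddc\psi$ outside $V$. So we only need to justify Stokes' formula for $\psi$. If $\psi$ is cut off near $V$ {\it and also near the separatrices}, dominated convergence applies as soon as
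\begin{equation}\label{e:intro}
\int\frac{T\wedge\omega}{\|z\|^2\,\big|\log|z_1z_2|\big|}<\infty
\end{equation}
near each singular point on $V$. In turn, \eqref{e:intro} follows by testing $T$ against the concave function $xy/(x+y)$ of $x=-\log|z_1|^2$ and $y=-\log|z_2|^2$. The argument does not really need the linearization, and it also covers eigenvalues with a negative ratio, see Remark \ref{r:saddle}.

Truncating a potential in Stokes' formula is a classical device. For related uses of singular potentials with harmonic currents, see Nguy\^en \cite{N2} and Chen \cite{Ch}. The fact that the regular part of an invariant curve contributes nothing is familiar from the Camacho--Sad formula \cite{CS} and its analogues for closed currents \cite{Br1}. The new ingredients, as far as we know, are the two test functions used at the singular points.

Section \ref{s:leaf} deals with currents carried by one leaf. Its results are known, and we prove them for completeness. Estimate \eqref{e:intro} is obtained in Section \ref{s:sing}. In Section \ref{s:main} we compute the intersection number, on any compact complex surface, and deduce the theorems above.

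\section{Positive $\ddc$-closed currents on a leaf}\label{s:leaf}

From now on, $X$ is a compact complex surface with a Hermitian form $\omega$, and $\Fc$ is a holomorphic foliation of $X$ with finite singular set $E$. Leaves are taken in $X\setminus E$. The mass of a positive $(1,1)$-current $T$ on a set is the mass of $T\wedge\omega$ on it. The letter $c$ denotes positive constants which may change from line to line. We begin with two standard facts.

\begin{lemma}\label{l:basic}
A harmonic current $T$ has no mass at any point. Its restriction $\ind_LT$ to a leaf $L$ has the form $h[L]$, where $h\geq0$ is a harmonic function on $L$.
\end{lemma}

\begin{proof}
Take coordinates $z$ centered at a given point, and a test function $g$ equal to $\|z\|^2$ near $0$. The forms $\ddc[r^2g(z/r)]$ are uniformly bounded, they equal $\ddc\|z\|^2$ at $0$, and their supports shrink to $0$ as $r\to0$. Since $T$ vanishes on them, $T\wedge\ddc\|z\|^2$ has no mass at $0$.

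In a flow box with coordinates $(z,w)$ and plaques $\{w=\mathrm{const}\}$, we have $T=\sigma\, idw\wedge d\overline w$ for a positive measure $\sigma$, and $\ddc T=0$ reads $\partial^2\sigma/\partial z\partial\overline z=0$. This equation is preserved when $\sigma$ is multiplied by a smooth function of $w$, hence, by bounded convergence, when $\sigma$ is restricted to a plaque. By Weyl's lemma, the restriction is given by a harmonic function. Since $L$ meets the box in at most countably many plaques, the second assertion follows.
\end{proof}

The next proposition combines the arguments of \cite[Prop.~2.5 and 2.6]{DS}, from which we borrow the truncation of $h$. See also \cite{FS1} and \cite[Lemma 2.5]{DNS1}.

\begin{proposition}\label{p:leaf}
Let $h$ be a positive superharmonic function on a leaf $L$ such that $\int_Lh\,\omega<\infty$. Then $h$ is constant, $\overline L$ is an irreducible compact curve and $\overline L\setminus L\subset E$.
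\end{proposition}

\begin{proof}
By cutting off $\log\|z\|$ near each point of $E$, we get a function $u\leq0$ which is smooth on $X\setminus E$, tends to $-\infty$ at $E$ and satisfies $\ddc u\geq-c\,\omega$. Let $\chi$ be a smooth convex non-decreasing function with $\chi=0$ on $(-\infty,-1]$ and $\chi(0)=1$. The functions $\varphi_n:=\chi(u/n)$ have compact support in $X\setminus E$, increase to $1$ there, and satisfy $\ddc\varphi_n\geq-c\,\omega/n$.

For $a>0$, put $h_a:=\min(h,a)$. Then $\nu:=-\ddc h_a$ is a positive measure on $L$. Using a partition of unity by flow boxes and integrating by parts on each plaque, we obtain
$$\int_L\varphi_n\,d\nu=-\int_Lh_a\,\ddc\varphi_n\leq\frac cn\int_Lh\,\omega.$$
The sums over plaques converge absolutely because $h$ is integrable. Letting $n\to\infty$ gives $\nu=0$, so $h_a$ is harmonic for every $a$. If $h$ were not constant, a value $\inf h<a<\sup h$ would contradict the maximum principle.

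Thus $h$ is constant and $L$ has finite area. The plaques of a small flow box have area bounded from below, so only finitely many of them lie in $L$. Hence $L$ is a closed connected complex curve in $X\setminus E$, and the Remmert--Stein theorem gives the result.
\end{proof}

\begin{corollary}\label{c:leaf}
If a harmonic current $T$ has mass on a leaf $L$, then $\overline L$ is a compact curve and $\ind_LT$ is a positive multiple of $[\overline L]$.
\end{corollary}

\begin{proof}
The function $h$ of Lemma \ref{l:basic} is integrable and not identically zero, hence positive. Apply Proposition \ref{p:leaf}.
\end{proof}

\begin{corollary}\label{c:nev}
Let $\phi:\D\to L$ be a universal covering map of a leaf, and define $A(r)$ and $\tau_r$ as in the introduction. Then every cluster value of $\tau_r$, as $r\to1$, is a harmonic current of mass $1$.
\end{corollary}

\begin{proof}
For $q\in L$, put $G(q):=\sum_{\phi(\zeta)=q}\log(1/|\zeta|)$. Locally on $L$, this is a sum of positive superharmonic functions, and $\int_LG\,\omega=\lim_{r\to1}A(r)$. If this limit were finite, $G$ would be a finite constant by Proposition \ref{p:leaf}. But $G(\phi(0))=\infty$. So $A(r)\to\infty$.

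The measure $\ddc\log^+(r/|\zeta|)$ is a difference of two probability measures. Hence $\ddc\tau_r$ has mass at most $2/A(r)$, which tends to $0$. The other properties of $\tau_r$ pass to the limit.
\end{proof}

\section{Mass of a directed current near a singular point}\label{s:sing}

Let $p$ be a hyperbolic singular point. Choose coordinates on a neighbourhood of the closure of a bidisc $U\simeq\D^2$ centered at $p$, in which $\Fc$ is generated by the field $F$ of \eqref{e:F}. Since the segment joining $\lambda_1$ to $-\lambda_2$ avoids $0$, we have
\begin{equation}\label{e:hyp}
|\lambda_1y-\lambda_2x|\geq c\,(x+y)\qquad\text{for all } x,y\geq0.
\end{equation}

Let $U^*:=U\setminus\{z_1z_2=0\}$, and let $T$ be a harmonic current without mass on $U\setminus U^*$. The form $\gamma:=dz_1/(\lambda_1z_1)$ satisfies $\gamma(F)=1$. Define on $U^*$ a positive measure and a Laplacian along the leaves by
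$$m:=T\wedge\frac i\pi\,\gamma\wedge\overline\gamma\qquad\text{and}\qquad\Delta f:=F(\overline Ff).$$
As $T$ is directed, its product with a $(1,1)$-form depends only on the value of this form on $(F,\overline F)$. Therefore, for every smooth function $f$,
\begin{equation}\label{e:m}
T\wedge\ddc f=(\Delta f)\,m\qquad\text{on } U^*.
\end{equation}
For the same reason, $m$ is comparable to $\|z\|^{-2}\,T\wedge\omega$. In particular, {\it $m$ has finite mass outside any neighbourhood of $0$.}

Consider on $U^*$ the positive functions
$$x:=-\log|z_1|^2\qquad\text{and}\qquad y:=-\log|z_2|^2.$$
We regard a smooth real function $g(x,y)$ on the quadrant $(0,\infty)^2$ as a function on $U^*$. Since $Fx=-\lambda_1$ and $Fy=-\lambda_2$, we have
\begin{equation}\label{e:chain}
Fg=-\lambda_1g_x-\lambda_2g_y,\qquad
\Delta g=|\lambda_1|^2g_{xx}+2\,\mathrm{Re}(\lambda_1\overline\lambda_2)\,g_{xy}+|\lambda_2|^2g_{yy}.
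\end{equation}
In particular, $\Delta g\leq0$ when $g$ is concave.

We fix two smooth cut-off functions. The first, $\rho:\R\to[0,1]$, is non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The second, $\eta:U\to[0,1]$, has compact support and equals $1$ near $0$. Put $K:=U^*\cap\mathrm{supp}(d\eta)$, so that $m(K)<\infty$.

\begin{lemma}\label{l:cut}
Suppose that $|g_x|\leq M$, $|g_y|\leq M$ and $|g|\leq M\min(x,y)$ for some constant $M$. Then, with $c$ independent of $g$ and $M$,
$$|\Delta(\eta g)-\eta\,\Delta g|\leq cM\,\ind_K\qquad\text{on } U^*.$$
\end{lemma}

\begin{proof}
The difference equals $g\,\Delta\eta+2\,\mathrm{Re}(\overline F\eta\cdot Fg)$ and vanishes outside $K$. The function $\min(x,y)$ is bounded on $K$, because $K$ stays away from $0$. Finally, $|Fg|\leq cM$ by \eqref{e:chain}.
\end{proof}

We can now prove \eqref{e:intro}.

\begin{proposition}\label{p:key}
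We have $\displaystyle\int_{U^*}\frac{\eta\,dm}{x+y}<\infty$.
\end{proposition}

\begin{proof}
Consider $b(x,y):=xy/(x+y)$. We have $0\leq b\leq\min(x,y)$ and
$$b_x=\frac{y^2}{(x+y)^2},\qquad b_y=\frac{x^2}{(x+y)^2},\qquad
\mathrm{Hess}\,b=\frac{-2}{(x+y)^3}\begin{pmatrix}y^2&-xy\\-xy&x^2\end{pmatrix}.$$
So $b$ is concave and increasing in each variable. By \eqref{e:chain} and \eqref{e:hyp},
\begin{equation}\label{e:b}
-\Delta b=\frac{2\,|\lambda_1y-\lambda_2x|^2}{(x+y)^3}\geq\frac c{x+y}.
\end{equation}

For $R\geq1$, define
$$\chi_R(t):=\int_0^t\rho(s/R)\,ds\qquad\text{and}\qquad b_R:=b\big(\chi_R(x),\chi_R(y)\big).$$
Since $\chi_R$ is concave with $0\leq\chi_R'\leq1$, the function $b_R$ is concave and satisfies the hypotheses of Lemma \ref{l:cut} with $M=1$. Since $\chi_R$ is constant on $[2R,\infty)$, both $\chi_R(x)$ and $\chi_R(y)$ extend to smooth positive functions on $U$. Hence $\eta b_R$ is a smooth function on $X$. As $T$ is $\ddc$-closed and has no mass on the axes, \eqref{e:m} gives
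$$\int_{U^*}\Delta(\eta b_R)\,dm=\langle T,\ddc(\eta b_R)\rangle=0.$$
Now $-\Delta b_R\geq0$ on $U^*$, and $b_R=b$ on $\{x<R,\ y<R\}$. So Lemma \ref{l:cut} yields
$$\int_{\{x<R,\ y<R\}}\eta\,(-\Delta b)\,dm\leq\int_{U^*}\eta\,(-\Delta b_R)\,dm\leq c\,m(K),$$
with $c$ independent of $R$. Let $R\to\infty$ and use \eqref{e:b}.
\end{proof}

\section{Intersection with an invariant curve and unique ergodicity}\label{s:main}

For a compact curve $V\subset X$ and a harmonic current $T$, let $T\cdot V$ be the value of $T$ on the Chern form of a smooth Hermitian metric on $\Oc(V)$. Two such forms differ by $\ddc$ of a smooth function, so this number does not depend on the metric. When $X$ is K\"ahler, it is the cup-product $\{T\}\smallsmile\{V\}$, and the following statement is \cite[Th.~5.1]{DS}.

\begin{theorem}\label{t:main}
Let $\Fc$ be a holomorphic foliation of a compact complex surface $X$. Let $V$ be an invariant compact curve, possibly singular or reducible, such that the singular points of $\Fc$ on $V$ are hyperbolic. If a harmonic current $T$ has no mass on $V$ or on the separatrices of these points, then $T\cdot V=0$.
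\end{theorem}

We first draw the consequences. The next one corresponds to \cite[Cor.~5.2]{DS}.

\begin{corollary}\label{c:main}
Suppose that $X$ is K\"ahler. Let $V_1,\ldots,V_n$ be invariant compact curves on which all singular points of $\Fc$ are hyperbolic. Assume that a real linear combination of their classes is represented by a continuous closed real $(1,1)$-form $\alpha$ which is strictly positive along the leaves. Then $\Fc$ has only finitely many irreducible invariant compact curves, and every harmonic current is a non-negative combination of the currents of integration on them.
\end{corollary}

\begin{proof}
Let $L_1,\ldots,L_N$ be the finitely many leaves which lie in some $V_j$ or contain a punctured separatrix of a singular point on some $V_j$. Given a harmonic current $T$, put $S:=T-\sum_k\ind_{L_k}T$. By Corollary \ref{c:leaf}, each non-zero term of the sum is a multiple of the current of integration on a compact curve $\overline L_k$. So $S$ is a harmonic current. It has no mass on the $L_k$ or on $E$, and Theorem \ref{t:main} gives $S\cdot V_j=0$ for every $j$.

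By the $\ddc$-lemma, $\alpha$ is a combination of Chern forms of the $\Oc(V_j)$ plus a form $\ddc u$. We have $\langle S,\ddc u\rangle=0$. This is clear if $\alpha$ is smooth. In general, $\ddc u$ is continuous, so $u$ is $C^1$, and a partition of unity and convolution give smooth functions $u_l$ with $\ddc u_l\to\ddc u$ uniformly.

Thus $\langle S,\alpha\rangle=0$. Since $S$ is positive and directed, with no mass on $E$, we get $S=0$. So $T$ is a combination of those $[\overline L_k]$ for which $\overline L_k$ is a curve. Taking $T=[C]$ shows that every irreducible invariant compact curve $C$ is one of the $\overline L_k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:plane}]
As explained in the introduction, (1) is the result of \cite{FS2} and \cite{CLS,Br2}. For (2), the class of an invariant algebraic curve is a positive multiple of the class of the Fubini--Study form, so Corollary \ref{c:main} applies.
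\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:line}]
By Theorem \ref{t:plane}(2), the only harmonic current of mass $1$ is $[L_\infty]$. The positive currents $\tau_r$ have mass $1$, so they form a relatively compact family. By Corollary \ref{c:nev}, their only cluster value as $r\to1$ is $[L_\infty]$.
\end{proof}

It remains to prove Theorem \ref{t:main}. For each $p\in E\cap V$, choose $U_p$ and $\eta_p$ as in Section \ref{s:sing}. We take the bidiscs small, with disjoint closures, so that near $\overline U_p$ the curve $V$ consists of one or both axes. Let $s$ be a section of $\Oc(V)$ with divisor $V$. Using a partition of unity, choose a smooth metric on $\Oc(V)$ such that
$$\psi:=-\log\|s\|^2\quad\text{is equal to } x,\ y \text{ or } x+y \text{ on each } U_p^*.$$
On $X\setminus V$ we have $\ddc\psi=\theta$, where $\theta$ is twice the Chern form of this metric. We have to show that $\langle T,\theta\rangle=0$.

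For $R\geq1$, define
$$u_R:=\psi\,\rho\Big(\frac\psi R\Big)\ \text{ on } X\setminus V\qquad\text{and}\qquad
v_{p,R}:=\psi\,\rho\Big(\frac{x+y}R\Big)\ \text{ on } U_p^*.$$
The first function vanishes near $V$ and the second near both axes. So they extend by zero to smooth functions on $X$ and on $U_p$ respectively. Our test function is
$$f_R:=u_R+\sum_{p\in E\cap V}\eta_p\,(v_{p,R}-u_R),$$
which is smooth on $X$. In the next two lemmas, the constants do not depend on $R$.

\begin{lemma}\label{l:out}
Let $Y:=X\setminus\bigcup_pU_p$. Then $|T\wedge\ddc f_R|\leq c\,T\wedge\omega$ on $Y\setminus V$.
\end{lemma}

\begin{proof}
Near $Y$ we have $f_R=u_R=R\,\kappa(\psi/R)$, where $\kappa(t):=t\rho(t)$. So outside $V$,
$$\ddc f_R=\kappa'(\psi/R)\,\theta+R^{-1}\kappa''(\psi/R)\,d\psi\wedge\dc\psi.$$
The functions $\kappa'$ and $\kappa''$ are bounded and $Y$ is compact. It is therefore enough to check that $T\wedge d\psi\wedge\dc\psi\leq c\,T\wedge\omega$, outside $V$, near each point of $Y$. This is clear at points not in $V$. A point of $Y\cap V$ lies in a flow box with plaques $\{w=\mathrm{const}\}$ in which $V=\{w=0\}$. There, $\psi=-\log|w|^2+\psi_0$ with $\psi_0$ smooth. Since $T\wedge dw=T\wedge d\overline w=0$, we have $T\wedge d\psi\wedge\dc\psi=T\wedge d\psi_0\wedge\dc\psi_0$ outside $V$, and the bound follows.
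\end{proof}

\begin{lemma}\label{l:in}
On each $U_p^*$, with the notation of Section \ref{s:sing}, we have
$$|\Delta f_R|\leq c\,\Big(1-\eta+\ind_K+\frac\eta{x+y}\Big).$$
\end{lemma}

\begin{proof}
We drop the index $p$. Since $\psi$ is linear in $(x,y)$, both $u_R$ and $v_R$ have the form $R\,g(x/R,y/R)$, with $g=\psi\rho(\psi)$ and $g=\psi\rho(x+y)$ respectively. In both cases, the first and second derivatives of $g$ are bounded on $[0,\infty)^2$. So the first derivatives of $u_R$ and $v_R$ in $(x,y)$ are bounded by $c$, and their second derivatives by $c/R$. As $v_R=0$ for $x+y\geq2R$, it follows from \eqref{e:chain} that
$$|\Delta u_R|\leq c\qquad\text{and}\qquad|\Delta v_R|\leq\frac c{x+y}.$$

On each of the two edges of the quadrant, either $\psi=0$ or $\psi=x+y$. Hence $v_R-u_R$ vanishes on both edges, and the bound on its first derivatives gives $|v_R-u_R|\leq c\min(x,y)$. Applying Lemma \ref{l:cut} to this difference, we get
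$$\big|\Delta f_R-(1-\eta)\,\Delta u_R-\eta\,\Delta v_R\big|\leq c\,\ind_K.$$
The lemma follows.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem \ref{t:main}]
Let $Z$ be the union of $V$ and of the axes of the $U_p$. By hypothesis, $T$ has no mass on $Z$. Each point of $X\setminus Z$ has a neighbourhood on which $f_R=\psi$ for all large $R$. So $\ddc f_R\to\theta$ pointwise on $X\setminus Z$.

The right-hand side in Lemma \ref{l:in} is $m$-integrable: the terms $1-\eta$ and $\ind_K$ vanish near $0$, and Proposition \ref{p:key} applies to the last term. By \eqref{e:m} and Lemma \ref{l:out}, the measures $|T\wedge\ddc f_R|$ are therefore bounded on $X\setminus Z$ by a finite measure independent of $R$. Since $T$ is $\ddc$-closed, dominated convergence gives
$$2\,T\cdot V=\langle T,\theta\rangle=\lim_{R\to\infty}\langle T,\ddc f_R\rangle=0.$$
This proves the theorem.
\end{proof}

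\begin{remark}\label{r:saddle}
Consider a singular point whose eigenvalues are non-zero with a negative ratio. It need not be linearizable, but it has exactly two separatrices, which are smooth and transverse, see \cite[Ch.~1]{Br3}. Taking them as axes, we obtain \eqref{e:F} with non-vanishing holomorphic functions $\lambda_1(z),\lambda_2(z)$ in place of the constants. Inequality \eqref{e:hyp} holds uniformly on a small bidisc, and \eqref{e:chain} is unchanged because $F\overline\lambda_j=0$. Nothing else was used.

So Theorem \ref{t:main} and Corollary \ref{c:main} allow such points. In Theorems \ref{t:line} and \ref{t:plane}(2), it is enough that the singular points lying on one invariant curve have non-zero eigenvalues with ratio outside $(0,\infty)$. Positive ratios cannot be allowed in general, as a pencil of lines shows.
\end{remark}

\end{document}
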